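\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Sharp Anisotropy Threshold for Stochastic Eternal Inflation\\ in Bianchi Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic eternal inflation is analyzed in the non-tilted Bianchi universes of Types I--VIII, using a slow-roll branching model that preserves the Friedmann constraint. It is shown that the law of the entire self-reproducing universe is equivalent to that of an isotropic one, so that no initial shear inside the Kasner circle can rule out eternal inflation. For the chaotic potential $\frac12m^2\phi^2$ with small $m$, the probability of eternal inflation in Type I passes from zero to one across a circle $\Sigma^2\simeq1-2\pi m/(3H_0^2)$, where $H_0$ is the initial Hubble parameter. We locate this transition beyond the known isotropic criterion and find its limiting profile. We then obtain the asymptotic probability below the transition, including its prefactor and its dependence on the anisotropy.
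\end{abstract}

\section{Introduction}
Eternal inflation is often said to make the initial state of the universe irrelevant. Whether it begins at all, however, does depend on that state, and the available criteria are almost always derived on a flat, isotropic background. It is therefore natural to ask how much initial anisotropy eternal inflation can tolerate, and with what probability it occurs.

The classical effect of anisotropy on inflation is well understood. Wald \cite{wald} proved that a positive cosmological constant isotropizes every expanding Bianchi model other than Type IX. Moss and Sahni \cite{moss} and Rothman and Ellis \cite{rothman} examined the corresponding question for an inflaton. On the stochastic side, Talebian, Nassiri-Rad, and Firouzjahi \cite{talebian} studied anisotropic inflation driven by a gauge field. The closest work to ours is that of Kohli and Haslam \cite{kh}, who considered chaotic inflation in Type I. They concluded that eternal inflation requires the shear to lie in a small part of the Kasner disc, and they obtained probabilities of up to $0.3367$ from a stationary distribution.

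The isotropic theory goes back to Vilenkin \cite{vilenkin}, Linde \cite{linde}, and Starobinsky \cite{starobinsky}. Linde, Linde, and Mezhlumian \cite{llm} described self-reproduction as a branching diffusion. Winitzki \cite{winitzki} derived a nonlinear equation for the probability of eternal inflation, showed that it does not depend on the time variable, and solved it approximately where fluctuations dominate. Creminelli, Dubovsky, Nicolis, Senatore, and Zaldarriaga \cite{creminelli} found a sharp transition at $\Omega\equiv2\pi^2\dot\phi^2/(3H^4)=1$ when $\Omega$ is constant. Dubovsky, Senatore, and Villadoro \cite{dsv1,dsv2} obtained the distribution of the reheating volume in the same approximation. Tomberg and Dimopoulos \cite{tomberg} applied the eigenvalue criterion to inflection points, and Animali, Auclair, Blachier, and Vennin \cite{animali} implemented inflation on stochastic trees. Recently, Guleryuz \cite{guleryuz} treated a linear slope using the binary branching rule that we adopt.

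Several of the mathematical ideas used below have precedents. Brunet and Derrida \cite{bd} replaced the nonlinearity of a front by a boundary condition for the linearized equation. Berestycki, Berestycki, and Schweinsberg \cite{bbs} showed that, for a constant and nearly critical drift, the survival probability approaches a travelling wave. Corrections governed by the first Airy zero were found by Maillard and Zeitouni \cite{mz} for a time-dependent variance, and by Goh, Kaper, Scheel, and Vo \cite{goh} for fronts on a parameter ramp. The link between square-summable perturbations and equivalent measures is due to Kakutani \cite{kakutani}.

In this paper, we obtain three results for all Bianchi types other than IX. Theorem \ref{thm1} is a no-hair theorem for the whole branching process, and it gives a necessary and sufficient condition for eternal inflation in which the anisotropy does not appear. Theorem \ref{thm2} replaces the region found in \cite{kh} by a sharp threshold, with bounds that are uniform up to the Kasner circle. Theorem \ref{thm3} gives the probability of eternal inflation at and below the threshold. As far as we know, none of these statements has appeared before, nor has the correction that we find to the condition $\Omega=1$.

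We use units in which $8\pi G$, $\hbar$, and the speed of light equal one. The letter $C$ denotes a positive constant that may change from line to line. In asymptotic statements it does not depend on $m$.

\section{The Dynamical Equations}
We use the orthonormal frame formalism \cite{we} for an expanding, non-tilted Bianchi model that is not of Type IX. The spatial curvature then satisfies ${}^3R\le0$ \cite{wald}. Let $\tau$ be the number of e-folds, $\sigma^2=\frac12\sigma_{\alpha\beta}\sigma^{\alpha\beta}$ the shear scalar, and ${}^3S_{\alpha\beta}$ the trace-free spatial Ricci tensor. In a Fermi-propagated frame, the evolution equations for the geometry include
\begin{equation}\label{geom}
\frac{d\sigma_{\alpha\beta}}{d\tau}=-3\sigma_{\alpha\beta}-\frac{{}^3S_{\alpha\beta}}{H},\qquad
\frac{d\,{}^3R}{d\tau}=-2\,{}^3R-\frac{2\sigma^{\alpha\beta}\,{}^3S_{\alpha\beta}}{H}.
\end{equation}
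As in \cite{kh}, we neglect the kinetic energy of the inflaton in the Friedmann equation, which becomes
\begin{equation}\label{fried}
3H^2=V(\phi)+K,\qquad K\equiv\sigma^2-\tfrac12\,{}^3R\ge0 .
\end{equation}
We take Eq.~\eqref{fried} as the definition of $H$, so that it holds for every realization of the noise. Since $\sigma/H$ is bounded, the geometry remains regular for all finite $\tau$. Equations \eqref{geom} give $dK/d\tau=-2K-4\sigma^2$. Therefore, whatever the inflaton does,
\begin{equation}\label{decay}
K\le K_0e^{-2\tau},\qquad\text{and}\qquad K=K_0e^{-6\tau}\ \text{ in Type I}.
\end{equation}
We measure the anisotropy by
\begin{equation}
\Delta=\frac{K}{3H^2}\in[0,1),\qquad \kappa=\frac KV=\frac{\Delta}{1-\Delta}.
\end{equation}
In Type I, $\Delta=\Sigma^2=\Sigma_+^2+\Sigma_-^2$, and $\Delta=1$ is the Kasner circle. By the isotropic model we always mean the flat one, $K=0$.

The universe starts as a single domain. In each domain, the inflaton obeys the It\^o equation
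\begin{equation}\label{langevin}
d\phi=-f_1(\Delta)\frac{V'(\phi)}{3H^2}\,d\tau+f_2(\Delta)\frac{H}{2\pi}\,dW .
\end{equation}
A domain splits in two at the rate $3f_3(\Delta)$ per e-fold. The daughters inherit its field and geometry, and thereafter have independent noises. A domain is removed when $\phi$ reaches the reheating value $\phi_e$ or an upper cutoff $\phi_P$, and $V$ is smooth and positive on $[\phi_e,\phi_P]$. We say that inflation is \emph{eternal} if some domain is present at every time, and we denote the probability of this event by $P$.

The functions $f_j$ deserve a comment. The choice $f_1=f_2=f_3=1$ gives the slow-roll Klein-Gordon equation of \cite{kh}, with the usual normalization of the noise, and a number of domains that grows like the volume. However, the de Sitter noise amplitude is not justified while shear dominates. We therefore allow \emph{arbitrary} non-negative Lipschitz functions on $[0,1]$ with $f_j(0)=1$. For example, $f_2=f_3=\max(1-3\Delta,0)$ switches off fluctuations and reproduction in Type I until the expansion accelerates.

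This system differs from the reduced equations of \cite{kh}. There, $X=\sqrt{V/3}/H$ receives a unit noise and $\Sigma_\pm$ receive none. Hence $d(X^2+\Sigma^2)$ contains the term $2X\,dW$, and the constraint $X^2+\Sigma^2=1$ is not preserved. Once the constraint is respected, Eq.~\eqref{decay} forces $\Sigma\to0$, and no stationary distribution with nonzero shear exists. The condition $\Sigma^2<1/3$, that is, a negative deceleration parameter, remains the condition for acceleration at a given instant. We will see that it is not a restriction on the initial data.

It is convenient to introduce
\begin{equation}
t=3\tau,\qquad \frac{dx}{d\phi}=2\pi\sqrt{\frac{18}{V}},\qquad \omega=\frac{\sqrt2\,\pi V'}{V^{3/2}},
\end{equation}
so that $\omega^2$ is the parameter $\Omega$ of \cite{creminelli}. By It\^o's formula, each domain obeys $dx=-b\,dt+\sqrt{2a}\,dW$ and splits at rate $r$, where
\begin{equation}\label{abr}
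a=f_2^2(1+\kappa),\qquad b=\frac{2f_1\omega}{1+\kappa}+\frac a2\frac{d\ln V}{dx},\qquad r=f_3 .
\end{equation}
In the isotropic model, $a=r=1$ and $b$ equals $c(x)\equiv2\omega+\frac12\,d\ln V/dx$. In general,
\begin{equation}\label{pert}
|a-1|+|r-1|\le C\kappa,\qquad |b-c|\le C\kappa\left(|\omega|+\left|\frac{d\ln V}{dx}\right|\right),\qquad \kappa\le\frac{K_0}{V}e^{-2t/3}.
\end{equation}

We will use two standard facts about branching diffusions. First, let $\psi$ be a $C^2$ function with values in $[0,1]$ that vanishes at the endpoints $x_e$ and $x_P$. Following McKean \cite{mckean}, put $F_t=1-\prod_i(1-\psi(x_i(t)))$, where the product runs over the domains present. It\^o's formula shows that the drift of $F_t$ is
\begin{equation}\label{drift}
\sum_i\left[a\psi''-b\psi'+r\psi(1-\psi)\right](x_i)\prod_{j\ne i}\left(1-\psi(x_j)\right).
\end{equation}
Second, let $r_+=\max f_3$. By the many-to-one formula \cite{hh}, the expected number of lines of descent on which a given event occurs by time $t$ is at most $e^{r_+t}$ times the probability of that event on a single line.

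\section{The Conditions for Eternal Inflation}
We will first derive a condition for $P>0$ that holds for every potential. We will then find, for the chaotic potential, the initial data for which $P$ is close to one.

\paragraph{The isotropic criterion.}
This step is classical \cite{watanabe,winitzki}, and we include it because its formulas are needed later. Let $u(x)$ be the value of $P$ in the isotropic model. Conditioning on the first split shows that $u$ is the resolvent of the absorbed diffusion, at parameter $1$, applied to $2u-u^2$. Hence $u$ is smooth, $u<1$, and
\begin{equation}\label{kpp}
u''-cu'+u(1-u)=0,\qquad u(x_e)=u(x_P)=0 .
\end{equation}
Either $u\equiv0$, or $u>0$ in the interior. Let $h$ solve
\begin{equation}\label{lin}
h''-ch'+h=0,\qquad h(x_e)=0,\quad h'(x_e)>0 .
\end{equation}
With $\rho=\exp(-\int c\,dx)$, Eqs.~\eqref{kpp} and \eqref{lin} give
\begin{equation}\label{wronsk}
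\rho\,(u'h-uh')(x)=\int_{x_e}^x\rho\,u^2h\,dx' .
\end{equation}
If $h>0$ on $(x_e,x_P)$, the left side is non-positive at $x_P$, and so $u\equiv0$.

Suppose instead that $h$ has a zero in $(x_e,x_P)$. The principal Dirichlet eigenvalue $\Lambda$ of the operator in \eqref{lin} is then positive. Scale its positive eigenfunction $\psi$ so that $\psi\le\min(\Lambda,\frac12)$. The bracket in \eqref{drift} equals $\psi(\Lambda-\psi)\ge0$. Thus $F_t$ is a bounded submartingale that vanishes after extinction, and $u\ge\psi>0$.

\paragraph{A change of measure.}
We will now compare the anisotropic and isotropic models over all time. Assume for the moment that $a$ and $r$ are bounded below by positive constants. Along each line of descent, introduce the clock $ds=a\,dt$. By \eqref{pert}, $s-t$ is bounded, so the event of eternal inflation is unchanged. In the new clock, a domain obeys $dx=-(b/a)\,ds+\sqrt2\,dW$ and splits at rate $r/a$. These coefficients are functionals of the ancestral path of $x$, because the geometry solves ordinary differential equations driven by that path. They satisfy
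\begin{equation}\label{eta}
|b/a-c|+|r/a-1|\le\eta\,e^{-2s/3}
\end{equation}
for some constant $\eta$.

Let $\mathbb P$ be the law of the whole tree of paths $x(s)$, and let $\mathbb P_0$ be the isotropic law with the same initial field. We claim that there is an absolute constant $\eta_0>0$ such that, if $p\ge2$ and $p\eta\le\eta_0$, then for every event $G$,
\begin{equation}\label{holder}
\mathbb P(G)\le2^{1/p}\,\mathbb P_0(G)^{1-1/p},\qquad
\mathbb P_0(G)\le2^{1/p}\,\mathbb P(G)^{1-1/p}.
\end{equation}

To see this, take either law as the reference. Let $r_i$ be its splitting rate for domain $i$, and let $\varrho_ir_i$ be the rate under the other law. The drifts are bounded, and the rates are bounded above and below. Girsanov's theorem for diffusions with jumps \cite{js} therefore gives a density $Z_s$ up to each finite time $s$. This density is multiplied by $\varrho_i$ when domain $i$ splits, and between splits
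\begin{equation}
dZ=Z\sum_i\left[\theta_i\,dW_i-r_i(\varrho_i-1)\,ds\right],\qquad |\theta_i|=\frac{|b/a-c|}{\sqrt2}.
\end{equation}
Let $N_s$ be the number of domains, and define
\[
\chi(s)=\tfrac1{10}e^{-4s/3},\qquad Y_s=Z_s^{\,p}\,e^{\chi(s)N_s}.
\]
The removal of a domain decreases $Y$. Apart from removals, the drift of $Y$ is
\begin{equation}
Y\sum_i\left[\frac{p(p-1)}2\theta_i^2+r_i\left(\varrho_i^p-1-p(\varrho_i-1)\right)+r_i\varrho_i^p\left(e^\chi-1\right)-\frac43\chi\right].
\end{equation}
By \eqref{eta}, the first two terms are together at most $Cp^2\eta^2e^{-4s/3}$, which is below $0.1\chi$ if $\eta_0$ is small. For small $\eta_0$ we also have $r_i\varrho_i^p\le1.1$, so the third term is below $1.2\chi$. The bracket is therefore negative, and $Y$ is a non-negative supermartingale. It follows that $\mathbb E Z_s^p\le e^{1/10}<2$ for all $s$. The martingale $Z_s$ thus converges in $L^p$, and its limit is the density for the entire history. H\"older's inequality now gives \eqref{holder}.

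If $\eta$ is not small, choose $s_0$ with $2\eta e^{-2s_0/3}\le\eta_0$. The two laws are equivalent up to $s_0$ by Girsanov's theorem. Only finitely many domains are present at $s_0$, and \eqref{holder} with $p=2$ applies to the descendants of each. The two laws therefore have the same null sets, and we have proved the following.

\begin{theorem}\label{thm1}
Let $f_2,f_3>0$ on $[0,1]$. For any Bianchi type other than IX, any $\phi_0\in(\phi_e,\phi_P)$, and any $\Delta_0<1$, the laws $\mathbb P$ and $\mathbb P_0$ are mutually absolutely continuous. In particular, $P>0$ if and only if the solution $h$ of Eq.~\eqref{lin} has a zero in $(x_e,x_P)$.
\end{theorem}

Thus, in the clock $s$, every almost sure property of the isotropic eternal universe holds in the anisotropic one. The argument works because the squared perturbation decays at least like $e^{-4\tau}$, while the number of domains grows only like $e^{3\tau}$.

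\paragraph{The critical field value.}
We now take $V=\frac12m^2\phi^2$, $\phi_e=\sqrt2$, and $\phi_P=\sqrt2/m$, so that $V(\phi_P)=1$, and we let $m\to0$. The condition $\Omega=1$ holds at
\begin{equation}
\phi_*=\sqrt{\frac{4\pi}m},\qquad V_*=2\pi m,\qquad H_*=\sqrt{\frac{2\pi m}3}.
\end{equation}
In terms of $\eps=m/(12\pi)$, we have
\begin{equation}
x=\frac1\eps\ln\frac\phi{\phi_*},\qquad \omega=\frac{V_*}V=e^{-2\eps x},\qquad c=2\omega+\eps .
\end{equation}
Let $x_c$ be the first zero of $h$ after $x_e$, with corresponding values $\phi_c$ and $V_c$. The function $g=\sqrt\rho\,h$ satisfies
\begin{equation}\label{schr}
g''+Qg=0,\qquad Q=1-\frac{c^2}4+\frac{c'}2=1+2\eps^2-\left(\omega+\frac{3\eps}2\right)^2 .
\end{equation}
Here $Q$ is increasing. It vanishes at $x_t=\frac34+O(\eps)$, where its slope is $k=4\eps(1+O(\eps))$.

Define $\zeta$ by $\frac23|\zeta|^{3/2}=\big|\int_{x_t}^x|Q|^{1/2}dx'\big|$, with $\zeta>0$ for $x<x_t$. We use Olver's theorem on a simple turning point \cite[Ch.~11, Theorem 3.1]{olver}. On any fixed compact interval of $y=\eps x$, it provides two solutions of \eqref{schr} of the form
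\begin{equation}\label{olver}
|\zeta/Q|^{1/4}\Ai(\zeta),\qquad |\zeta/Q|^{1/4}\Bi(\zeta),
\end{equation}
with errors that are $O(\eps)$ relative to the envelope of the respective Airy function, and likewise for their derivatives. The bounds are uniform, because $Q$ is smooth in $(y,\eps)$ and its zero remains simple.

Since $Q<0$ on $(x_e,x_t)$, both $g$ and $g'$ are positive there. Evaluate these inequalities at the left end of the fixed interval, taken at $y<0$. There the two solutions \eqref{olver} have logarithmic derivatives close to $\pm|Q|^{1/2}$, so the $\Bi$ part of $g$ is at most $1+o(1)$ times the $\Ai$ part in magnitude. The $\Bi$ part is therefore exponentially negligible at any fixed distance in $y$ further to the right.

Consequently, $\zeta(x_c)=-\gamma+O(\eps)$, where $-\gamma=-2.3381\ldots$ is the first zero of $\Ai$. Using $\zeta=-k^{1/3}(x-x_t)[1+O(\eps|x-x_t|)]$, we obtain
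\begin{equation}\label{xc}
x_c=\frac{\gamma}{(4\eps)^{1/3}}+\frac34+O(\eps^{1/3}),\qquad
V_c=2\pi m\left[1+\gamma\left(\frac{m^2}{72\pi^2}\right)^{1/3}+O(m)\right].
\end{equation}
In particular, $x_c<x_P$, so $u>0$.

\paragraph{The isotropic front.}
We will next show that $u$ rises from $0$ to $1$ within a bounded distance of $x_c$. Normalize $\rho(x_c)=1$ and $h'(x_c)=-1$, and write $z=x-x_c$. Since $c\to2$ near $x_c$, we have $\rho\to e^{-2z}$ and $h\to-ze^z$ locally uniformly in $z$.

We need the Harnack inequality
\begin{equation}\label{harnack}
|u'|+|u''|\le Cu\qquad\text{on any fixed compact interval of }y=\eps x .
\end{equation}
It holds because $c$ is bounded there and $\beta=u'/u$ satisfies $\beta'=-\beta^2+c\beta-(1-u)$. A large value of $|\beta|$ would cause a blow-up within unit distance, either forwards or backwards, contradicting $u>0$.

The function $g$ is increasing up to $x_t$ and concave on $[x_t,x_c]$. Hence $g'/g\ge-1/|z|$ for $z<0$, which means that
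\begin{equation}\label{gmono}
g(x)/|z|\ \text{ is non-decreasing on }(x_e,x_c)\text{ and tends to }1\text{ at }x_c .
\end{equation}
By \eqref{wronsk}, the ratio $R=u/h$ is increasing on $(x_e,x_c)$. For $z\le-5$ and small $m$, it follows that
\[
\frac{u'}u\ge\frac{h'}h=\frac c2+\frac{g'}g\ge\frac34,\qquad R(x)\le R(x_c-5).
\]
Combining these bounds with \eqref{harnack} on $-5\le z\le0$, and using $\rho u^2h=uRg^2$, we find for all $z\le0$ that
\begin{equation}\label{left}
u\le Cu(x_c)\,e^{-3|z|/4},\qquad \rho u^2h\le Cu(x_c)^2(1+|z|)^2e^{-3|z|/4}.
\end{equation}
At $x=x_c$, Eq.~\eqref{wronsk} reads
\begin{equation}\label{ident}
u(x_c)=\int_{x_e}^{x_c}\rho\,u^2h\,dx .
\end{equation}
Together with \eqref{left}, this gives $u(x_c)\le Cu(x_c)^2$, so that $u(x_c)\ge1/C$.

By \eqref{harnack}, every sequence $m\to0$ has a subsequence along which $u(x_c+z)$ converges locally uniformly. The limit $U$ is positive, is at most $1$, tends to $0$ at $-\infty$, and solves
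\begin{equation}\label{wave}
U''-2U'+U(1-U)=0 .
\end{equation}
The solutions of \eqref{wave} with values in $(0,1)$ are the translates of a single wave that increases from $0$ to $1$ \cite{kpp}. It remains to identify the translate.

The function $w=e^{-z}U$ satisfies $w''=e^{-z}U^2>0$, and $w''$ decays exponentially as $z\to-\infty$ by \eqref{left}. Thus $w=A|z|+B+o(1)$ and $w'\to-A$ in that limit. We have $A>0$, because $w$ is positive and convex and tends to $0$ at $+\infty$. Dominated convergence in \eqref{ident}, followed by an integration by parts, gives
\[
U(0)=\int_{-\infty}^0|z|\,w''\,dz=U(0)-B .
\]
Hence $B=0$. A translation shifts $B/A$ by the same distance, so exactly one translate has this property. Therefore, without passing to subsequences,
\begin{equation}\label{conv}
u(x_c+z)\to U(z),\qquad\text{where}\quad U(z)=\left(A|z|+o(1)\right)e^z\ \text{ as }z\to-\infty .
\end{equation}
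This normalization of the wave \eqref{wave} defines the numerical constant $A$.

We also need a bound above the front. The function $\sqrt\rho\,u$ solves \eqref{schr} with $Q$ replaced by $Q-u$. If $u\le\frac12$ on $[x_P-10,x_P]$, then $Q-u\ge\frac14$ there, and Sturm's theorem produces an interior zero of $u$. So $u>\frac12$ at some point of this interval. By \eqref{conv}, we also have $u(x_c+C)>\frac12$. Equation \eqref{kpp} forbids an interior local minimum, and hence $u\ge\frac12$ on $[x_c+C,x_P-10]$.

On this last interval, $0<c\le3$ and $(1-u)''-c(1-u)'\ge\frac12(1-u)$. Since $\frac1{64}+\frac38<\frac12$, the maximum principle gives
\begin{equation}\label{right}
1-u(x)\le C\left[e^{-(x-x_c)/8}+e^{-(x_P-x)/8}\right],\qquad x\ge x_c .
\end{equation}

\paragraph{The anisotropic threshold.}
We now return to general $f_j$, which are allowed to vanish. Consider any initial data with $3H_0^2\le\frac12$, and put $L=\ln(1/m)$ and $T=15L$. Between the boundaries, $V\ge m^2$ and $\omega\le2\pi/m$. By \eqref{pert}, the descendants of any domain present at time $T$ have $a,r\ge\frac12$, and they satisfy \eqref{eta} with $\eta\le Cm^7$ when the clock is restarted at $T$.

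Let $v$ be the conditional probability that such a domain, located at $x$, inflates eternally. We apply \eqref{holder} with $p=2$, to survival and to extinction, and then with $p=m^{-4}$. This gives
\begin{gather}
v\le2\,u(x)^{1/2},\qquad 1-v\le2\,(1-u(x))^{1/2},\label{v1}\\
v=(1+o(1))\,u(x)\quad\text{uniformly where }u(x)\ge e^{-C/\eps}.\label{v2}
\end{gather}

It remains to control the motion before time $T$. Let $\bar H=\max(H_0,H_*)$ and $\delta=D\bar HL$, where $D$ is a large constant and $m$ is small in terms of $D$. Follow a single line of descent. As long as $\phi\le\phi_0+\delta$, Eqs.~\eqref{fried} and \eqref{decay} give $H\le C\bar H$. The martingale part of \eqref{langevin} then has quadratic variation at most $C\bar H^2L$ up to time $T$. By the exponential martingale inequality, it exceeds $\delta/2$ in magnitude with probability at most $2m^{D^2/C}$. Note also that $|\phi-\phi_c|\ge\delta$ implies $|x-x_c|\ge DL$, because $H_*/(\eps\phi_*)=12\pi/\sqrt6$.

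Suppose first that $\phi_0\le\phi_c-2\delta$. The drift is non-positive, so outside the exceptional event the line stays below $\phi_c-\delta$. The many-to-one formula, together with \eqref{left} and \eqref{v1}, gives
\[
P\le m^{-15r_+}\left(2m^{D^2/C}+Cm^{3D/8}\right).
\]

Suppose next that $\phi_0\ge\phi_c+2\delta$. While $\phi\ge\phi_*$, the drift in \eqref{langevin} is at most $C/\phi_*\le CH_*$ in magnitude. It therefore moves the field by less than $\delta/2$ if $D$ is large. Outside the exceptional event, the line ends between $\phi_c+\delta$ and $\phi_0+\delta\le0.8\,\phi_P$. Then \eqref{right} and \eqref{v1} give
\[
1-P\le2m^{D^2/C}+Cm^{D/16}.
\]
Taking $D$ large, and renaming $2D$ as $D$, we arrive at the following result.

\begin{theorem}\label{thm2}
Let $V=\frac12m^2\phi^2$, and let $\phi_c$ be given by Eq.~\eqref{xc}. For every $n$ there are constants $D,m_0>0$, depending only on $n$ and the $f_j$, with the following property. For $m<m_0$, any Bianchi type other than IX, and all initial data with $3H_0^2\le\frac12$,
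\begin{align*}
P&\le m^n&&\text{if}\quad\phi_0\le\phi_c-D\max(H_0,H_*)\ln(1/m),\\
P&\ge1-m^n&&\text{if}\quad\phi_0\ge\phi_c+D\max(H_0,H_*)\ln(1/m).
\end{align*}
\end{theorem}

Since $V_0=3H_0^2(1-\Delta_0)$, this is a condition on the anisotropy at fixed $H_0$. In Type I, for $H_0\ge2H_*$, the transition takes place on the circle
\begin{equation}\label{circle}
\Sigma_+^2+\Sigma_-^2=1-\frac{V_c}{3H_0^2}\simeq1-\frac{2\pi m}{3H_0^2},
\end{equation}
with a relative uncertainty $O(\sqrt m\,H_0L)$ in $1-\Sigma^2$. When $H_0\gg H_*$, eternal inflation is therefore nearly certain on all of the Kasner disc except a thin outer ring.

\section{The Probability of Eternal Inflation}
We now calculate $P$ at and below the threshold. Fix the Bianchi type and the initial expansion-normalized shear and curvature variables, with $\Delta_0<1$. We consider two limits as $m\to0$:
\begin{enumerate}
\item[(i)] $x_0=x_c+z$ with $z$ fixed, in which case we set $\omega_0=1$;
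\item[(ii)] $\omega_0=V_*/V_0>1$ fixed, in which case we set $\lambda=\omega_0+\sqrt{\omega_0^2-1}$.
\end{enumerate}

\paragraph{The isotropic tail.}
We begin by showing that $u\sim Ah$ below the front. By \eqref{wronsk}, $R'=g^{-2}\int_{x_e}^xuRg^2\,dx'$. Since $R$ is increasing, \eqref{gmono} and \eqref{left} give, for $x\le x_c-5$,
\[
0\le\frac{R'}R\le\int_{x_e}^xu(x')\left(\frac{x_c-x'}{x_c-x}\right)^2dx'\le Ce^{-3(x_c-x)/4}.
\]
Thus $R(x)=R(x_c-\ell)\,[1+O(e^{-3\ell/4})]$ for all $x\le x_c-\ell$. By \eqref{conv}, $R(x_c-\ell)\to U(-\ell)e^\ell/\ell$, and this tends to $A$ as $\ell\to\infty$. Therefore
\begin{equation}\label{uAh}
u(x)=(A+o(1))\,h(x)\qquad\text{when }m\to0\text{ and }x_c-x\to\infty .
\end{equation}

The normalization $g'(x_c)=-1$ fixes the coefficient of the first solution in \eqref{olver} to be $(1+o(1))\,k^{-1/6}/\Ai'(-\gamma)$. In case (ii), the large-argument form of $\Ai$ then gives
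\begin{equation}\label{hasym}
h(x_0)\sim\frac{k^{-1/6}\,(\omega_0^2-1)^{-1/4}}{2\sqrt\pi\,\Ai'(-\gamma)}\exp\left[-\int_{x_0}^{x_c}\frac c2\,dx-\int_{x_0}^{x_t}\sqrt{-Q}\,dx\right].
\end{equation}
Using $dx=-d\omega/(2\eps\omega)$, we find
\begin{align}
\int_{x_0}^{x_c}\frac c2\,dx&=\frac{\omega_0-1}{2\eps}+x_c+\frac14\ln\omega_0+o(1),\label{int1}\\
\int_{x_0}^{x_t}\sqrt{-Q}\,dx&=\frac{\sqrt{\omega_0^2-1}-\arccos(1/\omega_0)}{2\eps}+\frac34\ln\lambda+o(1).\label{int2}
\end{align}
Further, $h'/h=c/2+g'/g\to\lambda$ near $x_0$. Hence $u(x_0+z)/u(x_0)\to e^{\lambda z}$ locally uniformly in $z$.

\paragraph{The effect of the anisotropy.}
Let $J$ be a fixed compact interval of $y=\eps x$ that contains $0$ and the limit of $\eps x_0$ in its interior. Let $\vartheta$ be the first time at which any domain leaves $J$. Before $\vartheta$, the coefficients $a,b,r$ are bounded, and they differ from their isotropic values by at most $Ce^{-2t/3}$.

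Leaving $J$ requires a displacement in $x$ of order $1/\eps$. The many-to-one formula and the exponential martingale inequality therefore give
\[
\Pr(\vartheta\le T)\le2m^{-15r_+}\exp\left[-\frac1{C\eps^2T}\right].
\]
On the other hand, \eqref{harnack} and $u(x_c)\ge1/C$ imply that $u\ge e^{-C/\eps}$ on $J$. The event $\vartheta\le T$ is thus negligible in comparison with $u(x_0)$.

Let $F_t=1-\prod_i(1-u_i)$, where $u_i=u(x_i(t))$. By \eqref{kpp}, the bracket in \eqref{drift} equals $(a-1)u''-(b-c)u'+(r-1)u(1-u)$. Before $\vartheta$, this is at most $Ce^{-2t/3}u$ in magnitude, by \eqref{harnack}. Now
\[
\sum_iu_i\prod_{j\ne i}(1-u_j)\le F_t ,
\]
since the left side is the probability that exactly one of several independent events occurs, and the right side is the probability that at least one does. The drift of $F_t$ is therefore at most $Ce^{-2t/3}F_t$ in magnitude. Gronwall's inequality gives, for $0\le t_0\le T$,
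\begin{equation}\label{gronwall}
\mathbb EF_{T\wedge\vartheta}=\exp\left[O(e^{-2t_0/3})\right]\mathbb EF_{t_0\wedge\vartheta}.
\end{equation}
In particular, taking $t_0=0$ shows that $\mathbb EF_{T\wedge\vartheta}$ is comparable to $u(x_0)$.

On the event $\vartheta>T$, the conditional probability of eternal inflation at time $T$ is $1-\prod_i(1-v_i)$, and \eqref{v2} applies to every $v_i$. The expression $1-\prod_i(1-\theta v_i)$ is concave in $\theta\in[0,1]$ and vanishes at $\theta=0$, and the same is true with $u_i$ in place of $v_i$. A uniform relative error in the $v_i$ thus produces at most the same relative error in the total. Combining this with \eqref{gronwall}, we obtain
\begin{equation}\label{reduce}
P=(1+o(1))\exp\left[O(e^{-2t_0/3})\right]\mathbb EF_{t_0\wedge\vartheta}.
\end{equation}

We now let $m\to0$ with $t_0$ fixed. Along each line, $V/V_0=e^{2\eps(x-x_0)}\to1$. By continuous dependence for the equations of the geometry, $\Delta(t)$ converges to its value $\bar\Delta(t)$ in the classical Bianchi solution with cosmological constant $V_0$. This function depends only on the expansion-normalized initial data. The coefficients \eqref{abr} converge to the deterministic functions
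\begin{equation}\label{bars}
\bar a=\frac{f_2(\bar\Delta)^2}{1-\bar\Delta},\qquad \bar b=2\omega_0f_1(\bar\Delta)(1-\bar\Delta),\qquad \bar r=f_3(\bar\Delta).
\end{equation}
Using the same noises and splitting clocks for all $m$, we see that the displacements $x_i-x_0$ converge in probability on $[0,t_0]$. Their limits $\bar z_i$ form a branching Brownian motion with the coefficients \eqref{bars}, started at the origin.

In case (i), \eqref{conv} and bounded convergence give
\begin{equation}\label{Phi}
\mathbb EF_{t_0\wedge\vartheta}\to\Phi(t_0,z)\equiv\mathbb E\Big[1-\prod_i\big(1-U(z+\bar z_i(t_0))\big)\Big].
\end{equation}
By \eqref{reduce}, the upper and lower limits of $P$ both lie within a factor $\exp[O(e^{-2t_0/3})]$ of $\Phi(t_0,z)$, with a constant that does not depend on $z$. Hence $\bar U(z)=\lim_{t_0\to\infty}\Phi(t_0,z)$ exists and equals $\lim P$. It is non-decreasing, because $U$ is. Taking $t_0=0$ shows that $\bar U\le CU$, so $\bar U(-\infty)=0$. Since $\Phi(t_0,+\infty)=1$ for every $t_0$, we also have $\bar U(+\infty)=1$.

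In case (ii), $u(x_0)\to0$, and so $F_{t_0\wedge\vartheta}/u(x_0)$ converges in probability to $\sum_ie^{\lambda\bar z_i(t_0)}$. By \eqref{harnack}, this ratio is at most $\sum_ie^{C|x_i-x_0|}$. The latter is bounded in $L^2$, because the displacements have Gaussian tails and the population is dominated by a Yule process. The expectations therefore converge:
\[
\frac{\mathbb EF_{t_0\wedge\vartheta}}{u(x_0)}\to\exp\int_0^{t_0}\left(\lambda^2\bar a-\lambda\bar b+\bar r\right)dt .
\]
The integrand decays exponentially, since $\lambda^2-2\omega_0\lambda+1=0$. We let $t_0\to\infty$ in \eqref{reduce}, and insert \eqref{xc} and \eqref{uAh}--\eqref{int2}. This proves the following.

\begin{theorem}\label{thm3}
Let $V=\frac12m^2\phi^2$. Fix a Bianchi type other than IX and expansion-normalized initial data with $\Delta_0<1$, and let $m\to0$.

\emph{(i)} If $x_0=x_c+z$, then $P\to\bar U(z)$. The profile $\bar U$ is the limit of \eqref{Phi} as $t_0\to\infty$, and it rises from $0$ to $1$. It equals the wave $U$ when $\Delta_0=0$.

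\emph{(ii)} If $\omega_0=2\pi m/V_0>1$ is fixed, then
\begin{equation}\label{main}
P\sim\frac{A\,e^{-3/4}\,\mathcal E}{2\sqrt\pi\,\Ai'(-\gamma)}\;
\frac{(3\pi/m)^{1/6}}{\left[\omega_0(\omega_0^2-1)\lambda^3\right]^{1/4}}\;
\exp\left[-\frac{6\pi}mI(\omega_0)-\gamma\left(\frac{3\pi}m\right)^{1/3}\right],
\end{equation}
where $\lambda=\omega_0+\sqrt{\omega_0^2-1}$ and
\[
I(\omega_0)=\lambda-1-\arccos\frac1{\omega_0},\qquad
\mathcal E=\exp\int_0^\infty\left(\lambda^2\bar a-\lambda\bar b+\bar r\right)dt .
\]
\end{theorem}

The anisotropy and the functions $f_j$ enter Eq.~\eqref{main} only through $\mathcal E$. For $f_1=f_2=f_3=1$, the integrand is $\lambda^2\bar\Delta/(1-\bar\Delta)+2\omega_0\lambda\bar\Delta\ge0$. In that model, anisotropy therefore \emph{increases} the probability at a given initial field value below the threshold. In Type I, $\bar\Delta/(1-\bar\Delta)$ is proportional to $e^{-2t}$, and the integral gives
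\begin{equation}\label{E}
\mathcal E=\left(1-\Sigma_0^2\right)^{-\omega_0\lambda}\exp\left[\frac{\lambda^2\Sigma_0^2}{2(1-\Sigma_0^2)}\right].
\end{equation}
The first factor comes from the additional Hubble friction, and the second from the larger noise.

As a check on the exponent, note that $I(\omega_0)\simeq2\omega_0$ for large $\omega_0$. The leading factor in \eqref{main} then becomes $\exp(-24\pi^2/V_0)$. This is the exponential of minus the initial de Sitter entropy, as expected for a field that must diffuse far up the potential.

\paragraph{Other potentials.}
Part (i) is not special to the quadratic potential. Consider a family of potentials, indexed by $\eps\to0$, for which $y=\eps x$ ranges over a fixed compact interval with $0$ in its interior. Suppose that $\omega$ and $\ln(V/V|_{y=0})$, and each of their $y$-derivatives, are bounded uniformly in $\eps$. Suppose also that $\omega(0)=1$, and that $\omega$ and $-d\omega/dy$ are bounded below by a positive constant.

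Then $c=2\omega+O(\eps)$ is decreasing, and $Q=1-\Omega+O(\eps)$ has a single simple zero, at $x_t=O(1)$. These are the only properties of $c$ and $Q$ that were used in \eqref{olver} and in \eqref{harnack}--\eqref{conv}. The derivation of part (i) then applies with $T=15\ln(1/\eps)$, $p=\eps^{-4}$, and $J$ a smaller interval about $y=0$. So $P\to\bar U(z)$ again, with the same profile, and now $x_c=\gamma k^{-1/3}+O(1)$, where $k=|d\Omega/dx|$ at $y=0$.

On the classical trajectory, $dx/d\tau=-6$ at $\Omega=1$. The curvature spectrum is $1/(6\Omega)$, so its tilt at that point satisfies $1-n_s=d\ln\Omega/d\tau=6k$. The transition, whose width in $\Omega$ is $O(\eps)$, is therefore centred at
\begin{equation}\label{Omega}
\Omega_c=1-\gamma\left(\frac{1-n_s}6\right)^{2/3}+O(\eps).
\end{equation}
The shift from $\Omega=1$ is of order $\eps^{2/3}$, and so is much larger than the width.

\paragraph{Some values.}
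A single probability for Type I can be obtained by averaging $P$ uniformly over the Kasner disc at fixed $H_0$, counting data with $\phi_0\le\phi_e$ as non-eternal. Under this measure, $\Sigma_0^2$ is uniform on $[0,1]$. For the quadratic potential and $2H_*\le H_0\le1/\sqrt6$, Theorem \ref{thm2} with $n=2$ gives
\begin{equation}\label{avg}
\langle P\rangle=1-\frac{V_c}{3H_0^2}\left[1+O\!\left(\sqrt m\,H_0\ln\frac1m\right)\right].
\end{equation}
For orientation, we evaluate the leading terms at $m=10^{-6}$. Then $H_*\approx1.4\times10^{-3}$, and the threshold lies about $490$ units of $x$ above the point $\Omega=1$. For $H_0=0.1$, Eq.~\eqref{avg} gives $\langle P\rangle\approx0.9998$. In contrast, the values $H\le10^{-5}$ considered in \cite{kh} are far below $H_*$ for both masses used there. They lie on the side of the threshold where $P$ is negligible for every value of the shear.

\section{Conclusions}
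We have determined how initial anisotropy affects stochastic eternal inflation in the non-tilted Bianchi models of Types I--VIII. Provided that noise and reproduction are never switched off, the anisotropic and isotropic universes have equivalent laws, and eternal inflation is possible in one exactly when it is possible in the other. For chaotic inflation, whether or not they are switched off in the anisotropic stage, the outcome is decided by the initial potential energy, with a threshold at $V_c\simeq2\pi m$. In Type I, this gives the circle \eqref{circle}, which approaches the Kasner circle as $H_0/H_*$ grows. The initial shear therefore need not be small.

We also found the profile of the transition and the correction \eqref{Omega} to the condition $\Omega=1$. Below the threshold, the probability is given by Eq.~\eqref{main}, in which a fixed initial anisotropy changes only the prefactor.

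These results are theorems about the model of Section 2. That model assumes slow roll and independent domains, and it neglects the shear that the fluctuations themselves generate. The wave $U$ and the constant $A$ are specific to binary splitting, the factor $\mathcal E$ depends on how the anisotropic stage is modelled, and the constant $\frac34$ in \eqref{xc} depends on the It\^o convention. Type IX models, which can recollapse, and tilted models are not covered.

\end{document}
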